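\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,mathrsfs,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CID}{C_{\mathrm{ID}}}
\newcommand{\QID}{Q_{\mathrm{ID}}}
\newcommand{\QIDv}{Q_{\mathrm{ID,v}}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Identification via Antidegradable Quantum Channels: The Erasure Threshold, the High-Erasure Limit, and Rates Beyond the Classical Capacity}
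\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the identification of classical messages over quantum channels that are too noisy to carry quantum information. Alice encodes a message, and Bob has to decide whether it equals a message of his choice. The identification capacity is known to equal the entanglement-assisted capacity $C_E$ at sufficiently low noise. For the $d$-dimensional erasure channel this covers erasure probabilities $p<1/2$, and it has been open whether the equality persists for $p\geq 1/2$. We show that it fails for every $p\in[1/2,1)$ and every $d\geq2$. We then determine the capacity to first order at high erasure: if an arbitrary channel $\cN$ is followed by erasure with probability $p$, the identification capacity divided by $1-p$ converges, as $p\to1$, to the single-letter Holevo information of $\cN$. Both converses allow entangled inputs and incompatible decoding tests. They are obtained by covering the square roots of the reduced input states, which we show to have low weight. Finally, we show that antidegradability does not force the identification capacity down to the classical capacity. For every prime $\ell$ we construct an antidegradable channel with classical capacity below $3$ bits and identification capacity at least $\log \ell$.
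\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Identification is a basic communication task in which the receiver checks a message instead of decoding it. It was introduced by Ahlswede and Dueck \cite{AD}, and is formulated as follows. An agent (Alice) encodes a message $i$ into $n$ uses of a channel. Another agent (Bob) picks a message $i'$, unknown to Alice, and must decide whether $i=i'$. The number of messages can grow doubly exponentially in $n$, and the best second exponent is the identification capacity $\CID$. For a classical channel it equals the Shannon capacity. Han and Verd\'u \cite{HV} related the converse to a covering problem, in which every output distribution is approximated by a member of a small dictionary.

L\"ober \cite{Lober} extended the problem to quantum channels, and showed that $\CID$ is at least the classical capacity $C$. Ahlswede and Winter \cite{AW} proved equality for channels with classical inputs. Quantum inputs change the answer. Winter \cite{Winter04} found that a noiseless qubit has $\CID=2$. Hayden and Winter \cite{HW} determined the capacity $\QID$ for identifying quantum states, which is a lower bound on $\CID$. Their result gives $\CID\geq C_E$, the entanglement-assisted capacity, whenever an input achieving $C_E$ has positive coherent information. This led Winter \cite{Survey} to ask whether $\CID\geq C_E$ holds for all channels.

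Converses have been harder to obtain. Atif et al.\ \cite{APW} derived one from a quantum soft-covering lemma. Ye et al.\ \cite{YBD} and Singh \cite{SinghWidth} gave geometric bounds. Recently, Singh \cite{SinghCE} proved that $\CID\leq C_E$ for every channel, which determines $\CID$ in the above low-noise regime. He also answered Winter's general question in the negative, using transpose-depolarizing channels, which have the same outputs as channels of smaller $C_E$.

For the erasure channel, these works give $\CID=2(1-p)\log d$ when the erasure probability $p$ is below $1/2$. When $p\geq1/2$ the channel is antidegradable, and the best earlier bounds that we know of are
\begin{equation}\label{eq:old}
(1-p)\log d=C\;\leq\;\CID\;\leq\; C_E=2(1-p)\log d .
\end{equation}
More generally, all the lower bounds on $\CID$ that we know of reduce to $C$ for an antidegradable channel. Two questions therefore remain. Is $C_E$ still achievable over the erasure channel beyond $p=1/2$? Can an antidegradable channel achieve more than $C$? We show that the answers are no and yes, respectively.

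There are two main difficulties. In the converse, Bob receives a random set of $s$ of the $n$ input systems. The state on any one such set can be arbitrary, and takes about $d^{2s}$ parameters to describe, which gives the upper bound in \eqref{eq:old}. An improvement has to use the fact that all these states are marginals of one input. In the achievability, the codes of \cite{HW} need either positive coherent information or a noiseless quantum side channel, and an antidegradable channel provides neither. Our approach has three ingredients.
\begin{itemize}
\item \textbf{Low-weight square roots} - Weak monotonicity of the entropy forces the square root of a marginal on at most half of the systems to have, on average, a constant part of its norm in a subspace of dimension exponentially smaller than $d^{2s}$.
\item \textbf{Covering by pruned states} - When $s$ is a small fraction of $n$, we condition on measurements of some erased systems, as in the work of Brand\~ao and Harrow \cite{BH}. We prune the square roots of the conditional states to very low weight, and cover the output with a random sample of the pruned states.
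\item \textbf{Two-copy encoding} - Alice knows her codeword, and can prepare it twice. We give an antidegradable channel which, with high probability, delivers one of two quantum systems almost perfectly. It replaces the noiseless side channel of \cite{HW}.
\end{itemize}

Section \ref{sec:prelim} fixes notation and recalls known results. Section \ref{sec:main} states our three theorems, and Section \ref{sec:lemmas} collects the lemmas behind the converses. The theorems are proved in Sections \ref{sec:proof1}--\ref{sec:proof3}, and Section \ref{sec:conclusion} concludes the paper.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation:} All Hilbert spaces are finite dimensional, and $\log$ is to base $2$. We write $[1,n]=\{1,\dots,n\}$. The operators on a system $A$ form a Hilbert space $\cB(A)$ with inner product $\langle G,G'\rangle=\Tr G^\dagger G'$. The Schatten norms are $\|\cdot\|_\alpha$, and $\dtr(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. We use $H$, $I$ and $D$ for entropy, mutual information and relative entropy, $\mathbf 1$ for the identity operator, and $\pi$ for a maximally mixed state. For a state $\rho$ on $A^{\otimes n}$ and $S\subseteq[1,n]$, the marginal on $A_S=\bigotimes_{j\in S}A_j$ is $\rho_S$. Let $d=\dim A\geq2$, let $h$ be the binary entropy, and put
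\[
g(w)=h(w)+w\log(d^2-1).
\]
We use the standard estimates
\begin{equation}\label{eq:volume}
\sum_{k\leq ws}\binom sk(d^2-1)^k\leq2^{sg(w)}\quad(w\leq1-d^{-2}),\qquad
\sum_{k\leq ws}\binom sk\leq2^{sh(w)}\quad(w\leq\tfrac12).
\end{equation}
We also use that, for $\eta\leq 1$, any subset of the unit ball of a real normed space of dimension $R$ contains an $\eta$-net of size at most $(3/\eta)^R$.

For $1<\alpha\leq2$ and a positive definite state $\tau$, let
\[
\|Z\|_{\alpha,\tau}=\|\tau^{-\beta}Z\tau^{-\beta}\|_\alpha,\qquad\beta=\frac{\alpha-1}{2\alpha}.
\]
The sandwiched R\'enyi divergence is $\widetilde D_\alpha(\rho\|\tau)=\frac{\alpha}{\alpha-1}\log\|\rho\|_{\alpha,\tau}$. It decreases to $D(\rho\|\tau)$ as $\alpha\searrow1$ \cite{Tomamichel}. The Holevo information of a channel is $\chi(\cN)=\inf_{\tau>0}\max_\rho D(\cN(\rho)\|\tau)$ \cite{SW}. We define $\chi_\alpha(\cN)$ in the same way with $\widetilde D_\alpha$ in place of $D$. Dini's theorem, applied for each fixed $\tau$, shows that $\chi_\alpha(\cN)\to\chi(\cN)$ as $\alpha\searrow1$.

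\begin{definition}[Identification \cite{Lober}]
An $(n,M,\lambda)$ ID code for $\cN$ consists of input states $\rho_i$ and output tests $0\leq\Lambda_i\leq\mathbf 1$, $i\in[1,M]$, such that
\[
\Tr\cN^{\otimes n}(\rho_i)\Lambda_i\geq1-\lambda,\qquad
\Tr\cN^{\otimes n}(\rho_{i'})\Lambda_i\leq\lambda\quad(i'\neq i).
\]
With $M(n,\lambda)$ the largest such $M$, we set $\CID(\cN)=\inf_{\lambda>0}\liminf_{n}\frac1n\log\log M(n,\lambda)$.
\end{definition}

\begin{definition}[Quantum identification \cite{Winter04}]
A visible quantum ID code with error $\epsilon$ for a space $\cK$ assigns to each unit vector $\psi\in\cK$ an input state $\rho_\psi$ and a test $\Lambda_\psi$, such that for all unit vectors $\varphi,\psi\in\cK$,
\[
\left|\Tr\cN^{\otimes n}(\rho_\psi)\Lambda_\varphi-|\langle\varphi|\psi\rangle|^2\right|\leq\epsilon .
\]
The code is blind if $\proj\psi\mapsto\rho_\psi$ extends to a channel. The capacities $\QIDv$ (visible) and $\QID$ (blind) are $\inf_{\epsilon>0}\liminf_n\frac1n\log\dim\cK$, taken over the largest codes.
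\end{definition}

A channel is antidegradable if its output can be simulated from its environment. Equivalently, it is each of the two marginals of a channel with two outputs. Such a channel has zero quantum capacity, and hence $\QID=0$ \cite{HW}. For every channel \cite{Lober,Survey,SinghCE},
\begin{equation}\label{eq:known}
\chi\leq C\leq\CID\leq C_E,\qquad\QID\leq\QIDv\leq\CID .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Converses for Channels with Erasures}

Let $\cN$ be a channel with input $A$, and write $q=1-p$ throughout. Define
\[
\cN_p(\rho)=q\,\cN(\rho)\oplus p\,\proj e,
\]
where $|e\rangle$ is an erasure flag. Taking $\cN=\id$ gives the erasure channel $\cE_p$. Our first result locates exactly where $C_E$ stops being achievable.

\begin{theorem}\label{thm:threshold}
For every $d\geq2$ and $1/2\leq p<1$,
\[
\CID(\cE_p)\leq(1-p)\Big[\log d+\Big(1-\frac1d\Big)\log(d+1)\Big]<2(1-p)\log d .
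\]
Consequently, for $0\le p<1$, we have $\CID(\cE_p)=C_E(\cE_p)$ if and only if $p<1/2$.
\end{theorem}
\begin{proof}
Equality for $p<1/2$ is due to \cite{HW,SinghCE}. The bound is proved in Section \ref{sec:proof1}.
\end{proof}

\begin{example}
For qubits, the bound is $\CID(\cE_p)\leq1.793\,(1-p)$. Thus $\CID(\cE_p)\to1$ as $p\nearrow1/2$, whereas $\CID(\cE_{1/2})\leq0.897$.
\end{example}

The next theorem shows that the advantage over the Holevo information disappears, to first order, at high erasure. It holds for every channel.

\begin{theorem}\label{thm:limit}
There is a constant $a_d$, depending only on $d$, with the following property. Let $\cN$ be any channel with input dimension $d$, let $1<\alpha\leq2$, and suppose that $0<q\leq1/4$ and $w=a_d\sqrt q\leq1/2$. Then
\begin{equation}\label{eq:limitbound}
q\,\chi(\cN)\leq\CID(\cN_p)\leq q\Big[\chi_\alpha(\cN)+\frac{2\alpha-1}{\alpha-1}\,g(w)\Big].
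\end{equation}
In particular,
\begin{equation}\label{eq:limit}
\lim_{p\to1}\frac{\CID(\cN_p)}{1-p}=\chi(\cN).
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:proof2}.
\end{proof}

\begin{remark}
Since $C_E(\cN_p)=qC_E(\cN)$, the converse of \cite{SinghCE} bounds the ratio in \eqref{eq:limit} by $C_E(\cN)$. Theorem \ref{thm:limit} strictly improves on it, for $p$ near $1$, for every channel with $\chi(\cN)<C_E(\cN)$.
\end{remark}

\begin{example}
For $\cN=\id$, the choice $\alpha=2$ and $\tau=\pi$ gives, at fixed $d$,
\[
\CID(\cE_p)=q\log d+O\big(q^{3/2}\log(1/q)\big).
\]
Hence it is the lower bound in \eqref{eq:old} that is asymptotically tight.
\end{example}

\subsection{An Antidegradable Channel with \texorpdfstring{$\CID>C$}{CID > C}}

The above results might suggest that $\CID=\max\{C,\QID\}$ in general, so that $\CID=C$ for antidegradable channels. We show that this is false.

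Let $\ell$ be a prime. Let $\cM$ be the channel which measures $\CC^\ell$ in a uniformly random one of $\ell+1$ mutually unbiased bases, and outputs the basis and the result. Let $\cR$ be the channel which takes two qubits, draws a uniform $b\in\{1,2\}$, and outputs $b$ together with the $b$th qubit. Define
\[
\cT_\ell=\cM\otimes\cM\otimes\cR .
\]

\begin{theorem}\label{thm:separation}
The channel $\cT_\ell$ is antidegradable, so that $\QID(\cT_\ell)=0$, and
\[
C(\cT_\ell)\leq1+2\log\frac{2\ell}{\ell+1}<3,\qquad
\CID(\cT_\ell)\geq\QIDv(\cT_\ell)\geq\log\ell .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:proof3}.
\end{proof}

\begin{example}
For $\ell=7$ we obtain $C\leq2.62$ and $\CID\geq2.80$. The ratio $\CID/C$ is unbounded as $\ell$ grows.
\end{example}

\begin{remark}
Winter \cite{Survey} already separated $\QIDv$ from $\QID$, by showing that $\QIDv=C$ for channels with classical inputs. Theorem \ref{thm:separation} shows that $\QIDv$ can exceed both $\QID$ and $C$.
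\end{remark}

\section{Useful Lemmas}\label{sec:lemmas}

The four lemmas below are proved in Appendix \ref{app:lemmas}.

\subsection{Weight of the Square Root of a Marginal}

\begin{definition}[Weight and pruning]
Let $\omega=\bigotimes_{j\in S}\omega_j$ be a product state, with $|S|=s$. Let $P^\omega_j$ be the orthogonal projector of $\cB(A_S)$ onto $\sqrt{\omega_j}\otimes\cB(A_{S\setminus j})$. The weight operator is $W^\omega=\sum_{j\in S}(\mathbf 1-P_j^\omega)$. The pruning projector $\Pi^\omega_w$ is its spectral projector onto eigenvalues at most $ws$.
\end{definition}

For $\omega=\pi$ this is the Pauli weight, and $\langle G,W^\pi G\rangle$ is the total influence of \cite{MO}. Each $P_j^\omega$ acts as a rank-one projector on the $j$th factor of $\cB(A_S)=\bigotimes_j\cB(A_j)$. Thus \eqref{eq:volume} and Markov's inequality give, for $s\geq1$ and $0<w\leq1-d^{-2}$,
\begin{equation}\label{eq:prune}
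\operatorname{rank}\Pi^\omega_w\leq2^{sg(w)},\qquad
\|G-\Pi^\omega_wG\|_2^2\leq\frac{\langle G,W^\omega G\rangle}{ws}.
\end{equation}

\begin{lem}\label{lem:half}
Let $\rho$ be a state on $A^{\otimes n}$, and let $S$ be a uniformly random set of size $s$, where $1\leq s\leq n/2$. Then
\[
\EE\,\langle\sqrt{\rho_S},W^\pi\sqrt{\rho_S}\rangle\leq(1-1/d)\,s .
\]
\end{lem}

\begin{lem}\label{lem:small}
There is a constant $c_d>0$ such that, in the setting of Lemma \ref{lem:half}, each $\rho_S$ is the average of a finite ensemble $\{P_S(x),\sigma_S^x\}$ with
\[
\EE\sum_xP_S(x)\Big\langle\sqrt{\sigma_S^x},W^{\omega_S^x}\sqrt{\sigma_S^x}\Big\rangle\leq c_d\,s\sqrt{s/n}.
\]
Here $\omega_S^x$ is the product of the single-system marginals of $\sigma_S^x$.
\end{lem}

\subsection{Sampling and Covering}

Over $n$ uses of $\cN_p$, the set $S$ of unerased positions contains each position independently with probability $q$. We call it the pattern. Bob receives $S$ and the state $\cN^{\otimes S}(\rho_S)$. The following lemma reduces the $2^n$ patterns to $O(n)$.

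\begin{lem}[Pattern sampling]\label{lem:pattern}
Consider an $(n,M,\lambda)$ ID code for $\cN_p$, and for each $i$ a function $f_i$ from patterns to $[0,1]$. Let $L=\lceil8\lambda^{-2}\ln(4d^n+4)\rceil$. There exist patterns $S_1,\dots,S_L$ and a set $\mathcal I$ of at least $M/2$ messages such that, for all $i\in\mathcal I$ and $i'\neq i$,
\begin{align}
\frac1L\sum_{k=1}^L\dtr\big(\cN^{\otimes S_k}(\rho_{i,S_k}),\cN^{\otimes S_k}(\rho_{i',S_k})\big)&\geq1-4\lambda,\label{eq:sep}\\
\Big|\frac1L\sum_{k=1}^Lf_i(S_k)-\EE f_i(S)\Big|&\leq\lambda.\label{eq:emp}
\end{align}
\end{lem}

The last lemma is a form of the R\'enyi soft-covering bound of Cheng and Gao \cite{CG}, stated for unnormalized operators.

\begin{lem}[Covering]\label{lem:cover}
Let $1<\alpha\leq2$, and let $Z$ be a random operator taking finitely many values, all with $\|Z\|_{\alpha,\tau}\leq\gamma$. For independent copies $Z_1,\dots,Z_K$,
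\[
\EE\Big\|\EE Z-\frac1K\sum_{k=1}^KZ_k\Big\|_1\leq2\gamma K^{-(\alpha-1)/\alpha}.
\]
\end{lem}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:proof1}

Fix $0<\delta<1/d-1/d^2$, and put $w=1-1/d+\delta$ and $\lambda=2^{-13}\delta^2$. Consider an $(n,M,\lambda)$ ID code for $\cE_p$, with $n$ large.

\medskip\noindent\textbf{Step 1: Isolating the low-weight part}\\
Let $\Pi_S=\Pi^\pi_w$ if $|S|\leq qn$, and $\Pi_S=0$ otherwise. Define $f_i(S)=\|\Pi_S\sqrt{\rho_{i,S}}\|_2^2$. Given its size, a pattern is uniformly distributed. Since $qn\leq n/2$, Lemma \ref{lem:half} and \eqref{eq:prune} give
\[
\EE\big[f_i(S)\,\big|\,|S|=s\big]\geq1-\frac{1-1/d}{w}=\frac\delta w\geq\delta\qquad(1\leq s\leq qn).
\]
By the central limit theorem, $\PP(1\le|S|\leq qn)\to1/2$. Hence $\EE f_i(S)\geq\delta/3$ for all $i$. Apply Lemma \ref{lem:pattern}, and for $i\in\mathcal I$ define
\[
u_i=\frac1{\sqrt L}\bigoplus_{k=1}^L\sqrt{\rho_{i,S_k}},\qquad
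v_i=\Pi u_i,\qquad\text{where }\Pi=\bigoplus_{k=1}^L\Pi_{S_k}.
\]
Then $\|u_i\|=1$, and $\|v_i\|^2\geq\delta/3-\lambda\geq\delta/4$ by \eqref{eq:emp}. The projector $\Pi$ does not depend on $i$, and has rank $R\leq L\,2^{qng(w)}$.

\medskip\noindent\textbf{Step 2: Bounding the pairwise overlaps}\\
The Fuchs--van de Graaf inequality gives
\[
0\leq\Tr\sqrt\rho\sqrt\sigma\leq\|\sqrt\rho\sqrt\sigma\|_1\leq\sqrt{1-\dtr(\rho,\sigma)^2}\leq\sqrt{2(1-\dtr(\rho,\sigma))}.
\]
By \eqref{eq:sep} and concavity of the square root, distinct $i,i'\in\mathcal I$ satisfy
\begin{equation}\label{eq:overlap}
0\leq\langle u_i,u_{i'}\rangle\leq\sqrt{8\lambda}=\delta/32 .
\end{equation}

\medskip\noindent\textbf{Step 3: Counting the messages}\\
Cover the unit ball of the range of $\Pi$ by at most $(24/\sqrt\delta)^{2R}$ balls of radius $\sqrt\delta/8$. Suppose that one ball contains $v_i$ for $m\geq1$ messages. Let $\bar u$ and $\bar v=\Pi\bar u$ be the averages of $u_i$ and $v_i$ over these messages. Then $\bar v$ is within $\sqrt\delta/4$ of each of these $v_i$, so $\|\bar v\|\geq\sqrt\delta/4$. Using \eqref{eq:overlap},
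\[
\frac\delta{16}\leq\|\bar v\|^2\leq\|\bar u\|^2\leq\frac1m+\frac\delta{32}.
\]
Thus $m\leq32/\delta$, and $M/2\leq(32/\delta)(24/\sqrt\delta)^{2R}$. Since $L=O(n)$, we obtain
\[
\log\log M\leq qng(w)+O(\log n).
\]
Therefore $\CID(\cE_p)\leq qg(w)$. As $\delta\searrow0$, $g(w)$ tends to
\[
g(1-1/d)=\log d+(1-1/d)\log(d+1).
\]
This is less than $2\log d$ precisely when $(1+1/d)^{d-1}<d$. The left side is $3/2$ for $d=2$, and is less than $e$ for $d\geq3$. \qed

\section{Proof of Theorem \ref{thm:limit}}\label{sec:proof2}

The lower bound follows from \eqref{eq:known}, as the erasure flag is independent of the input and so $\chi(\cN_p)=q\chi(\cN)$. For the upper bound, fix a positive definite output state $\tau$, and let
\[
r=\max_\rho\widetilde D_\alpha(\cN(\rho)\|\tau),\qquad\theta=\frac1{400},\qquad a_d=\frac{\sqrt2\,c_d}{\theta},\qquad s_0=qn+n^{2/3}.
\]
Take $n$ large enough that $s_0\leq2qn\leq n/2$. In Steps 1--4, $\rho$ is an arbitrary input state and $S$ has a fixed size $s$, with $1\leq s\leq s_0$. We use twice that
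\begin{equation}\label{eq:square}
\|GG^\dagger-G'G'^\dagger\|_1\leq2\|G-G'\|_2\qquad\text{if }\|G\|_2,\|G'\|_2\leq1 .
\end{equation}

\medskip\noindent\textbf{Step 1: Bounding the error due to pruning}\\
Let $\mathscr G_S$ be the set of all $G$ with $\|G\|_2\leq1$ which lie in the range of $\Pi_w^\omega$ for some product state $\omega$. With the ensembles of Lemma \ref{lem:small}, define
\[
G_S^x=\Pi_w^{\omega_S^x}\sqrt{\sigma_S^x}\in\mathscr G_S,\qquad
\tilde\rho_S=\sum_xP_S(x)\,G_S^xG_S^{x\dagger}.
\]
By that lemma and \eqref{eq:prune}, the mean of $\|\sqrt{\sigma_S^x}-G_S^x\|_2^2$ over $S$ and $x$ is at most $c_d\sqrt{2q}/w=\theta$. Then \eqref{eq:square} and Jensen's inequality give
\begin{equation}\label{eq:err1}
\EE\big[\|\rho_S-\tilde\rho_S\|_1\,\big|\,|S|=s\big]\leq2\sqrt\theta .
\end{equation}

\medskip\noindent\textbf{Step 2: Dominating pruned states by product states}\\
Let $G\in\mathscr G_S$, with associated product state $\omega$. Decomposing $G$ in the joint eigenspaces of the $P_j^\omega$ gives
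\[
G=\sum_{J\subseteq S,\ |J|\leq ws}\Gamma_J\otimes\sqrt{\omega_{S\setminus J}},\qquad\sum_J\|\Gamma_J\|_2^2\leq1,
\]
with $\Gamma_J\in\cB(A_J)$. There are at most $2^{sh(w)}$ terms. Any $m$ operators satisfy $(\sum_kG_k)(\sum_kG_k)^\dagger\leq m\sum_kG_kG_k^\dagger$. Moreover, $\Gamma_J\Gamma_J^\dagger\leq\|\Gamma_J\|_2^2\,d^{|J|}\pi_J$, and $d\leq d^2-1$. Hence
\[
GG^\dagger\leq2^{sg(w)}\sum_J\|\Gamma_J\|_2^2\;\pi_J\otimes\omega_{S\setminus J}.
\]
Each $\pi_J\otimes\omega_{S\setminus J}$ is a product state. The weighted norm is monotone on positive operators and multiplicative on tensor products. Applying the channel and the triangle inequality, we get
\begin{equation}\label{eq:norm}
\big\|\cN^{\otimes S}(GG^\dagger)\big\|_{\alpha,\tau^{\otimes S}}\leq\gamma,\qquad\text{where }\gamma=2^{s[g(w)+(\alpha-1)r/\alpha]}.
\end{equation}

\medskip\noindent\textbf{Step 3: Bounding the error due to covering}\\
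Let $K=\lceil(2\gamma/\theta)^{\alpha/(\alpha-1)}\rceil$. By \eqref{eq:norm}, Lemma \ref{lem:cover} applies to $Z=\cN^{\otimes S}(G_S^xG_S^{x\dagger})$, with $x$ drawn from $P_S$. Therefore there are $G_1,\dots,G_K\in\mathscr G_S$ such that
\begin{equation}\label{eq:err2}
\Big\|\cN^{\otimes S}(\tilde\rho_S)-\frac1K\sum_{k=1}^K\cN^{\otimes S}(G_kG_k^\dagger)\Big\|_1\leq\theta .
\end{equation}

\medskip\noindent\textbf{Step 4: Constructing the dictionary}\\
Given $\omega$, choose unitaries $V_j$ on the $d^2$-dimensional space $\cB(A_j)$ which map $\sqrt\pi$ to $\sqrt{\omega_j}$. Then $\bigotimes_jV_j$ maps the range of $\Pi^\pi_w$ onto that of $\Pi_w^\omega$. So every $G\in\mathscr G_S$ equals $(\bigotimes_jV_j)G_0$, with $G_0$ in the unit ball of the range of $\Pi_w^\pi$.

Replace each $V_j$ by a point of a $(\theta/s)$-net of the unitary group in operator norm, and $G_0$ by a point of a $\theta$-net of that ball. This changes $G$ by at most $2\theta$ in $\|\cdot\|_2$. The resulting operators have $\|\cdot\|_2\leq1$, and form a set $\widehat{\mathscr G}_S$ with
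\[
\log|\widehat{\mathscr G}_S|\leq2\cdot2^{sg(w)}\log(3/\theta)+2d^4s\log(3s/\theta).
\]
Let the dictionary $\mathscr Z_S$ consist of all operators $\frac1K\sum_{k}\cN^{\otimes S}(\widehat G_k\widehat G_k^\dagger)$ with $\widehat G_k\in\widehat{\mathscr G}_S$. It does not depend on $\rho$. Its members are positive with trace at most $1$, and
\begin{equation}\label{eq:size}
\log|\mathscr Z_S|\leq K\log|\widehat{\mathscr G}_S|\leq2^{s_0\left[r+\frac{2\alpha-1}{\alpha-1}g(w)\right]+O(\log n)}.
\end{equation}
By \eqref{eq:square}, the average in \eqref{eq:err2} is within $4\theta$ of a member of $\mathscr Z_S$ in trace norm. Together with \eqref{eq:err1}, this yields
\begin{equation}\label{eq:err3}
\EE\Big[\min_{Z\in\mathscr Z_S}\dtr\big(\cN^{\otimes S}(\rho_S),Z\big)\,\Big|\,|S|=s\Big]\leq\frac{2\sqrt\theta+5\theta}2<0.06 .
\end{equation}

\medskip\noindent\textbf{Step 5: Rate constraint}\\
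If $S$ is empty or $|S|>s_0$, let $\mathscr Z_S$ consist of one arbitrary state. The probability of these patterns tends to zero. Consider an $(n,M,0.1)$ ID code for $\cN_p$, and let $f_i(S)$ be the distance, in $\dtr$, from $\cN^{\otimes S}(\rho_{i,S})$ to $\mathscr Z_S$. By \eqref{eq:err3}, $\EE f_i(S)\leq0.1$ for all $i$ when $n$ is large.

Apply Lemma \ref{lem:pattern}. By \eqref{eq:emp}, $\frac1L\sum_kf_i(S_k)\leq0.2$ for $i\in\mathcal I$. Assign to each $i\in\mathcal I$ the list of its nearest members of $\mathscr Z_{S_1},\dots,\mathscr Z_{S_L}$, breaking ties arbitrarily. If two messages had the same list, the left side of \eqref{eq:sep} would be at most $0.4$, while the right side is $0.6$. Hence $M/2\leq\prod_k|\mathscr Z_{S_k}|$. Since $L=O(n)$, the bound \eqref{eq:size} gives
\[
\CID(\cN_p)\leq q\Big[r+\frac{2\alpha-1}{\alpha-1}g(w)\Big].
\]
Taking the infimum over $\tau$ proves \eqref{eq:limitbound}. Letting first $q\to0$, and then $\alpha\searrow1$, proves \eqref{eq:limit}. \qed

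\section{Proof of Theorem \ref{thm:separation}}\label{sec:proof3}

\subsection{Antidegradability and Classical Capacity}

The output of $\cM$ is classical, and can be copied to a second receiver. For $\cR$, give the second receiver the index $3-b$ and the corresponding qubit. Both receivers then see $\cT_\ell$, so the channel is antidegradable.

The vectors $\phi$ of a complete set of mutually unbiased bases satisfy $\sum_\phi\langle\phi|\rho|\phi\rangle^2=1+\Tr\rho^2$ \cite{KR}. Thus the $\ell(\ell+1)$ output probabilities of $\cM$ have squares summing to at most $2/(\ell+1)^2$. Every output therefore has entropy at least $\log((\ell+1)^2/2)$, and $\chi(\cM)\leq\log\frac{2\ell}{\ell+1}$. The Holevo information is additive when one factor is entanglement breaking \cite{Shor}, so
\[
\chi(\cT_\ell^{\otimes n})=2n\chi(\cM)+\chi(\cR^{\otimes n}).
\]
The output of $\cR^{\otimes n}$ consists of $n$ qubits and of coins independent of the input. Hence $\chi(\cR^{\otimes n})\leq n$, which proves the bound on $C(\cT_\ell)$.

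\subsection{Construction of the Code}

Fix an integer $m\geq2$. Steps 1 and 2 build a code for $\cM^{\otimes n}$ assisted by a noiseless $m$-dimensional system. Codes of this kind are due to Hayden and Winter \cite{HW}; see also \cite{FHS,Survey}. We include a short proof of the version that we need. Steps 3 and 4 remove the noiseless system.

\medskip\noindent\textbf{Step 1: Choosing the code space}\\
The measurement $\cM^{\otimes n}$ has rank-one elements $\proj{e_y}$, with the vectors $e_y$ unnormalized. Let $\mu(y)=\|e_y\|^2/\ell^n$, which is a probability distribution. For a unit vector $\psi\in(\CC^\ell)^{\otimes n}\otimes\CC^m$, define
\[
\psi_y=(\langle e_y|\otimes\mathbf 1)\psi\in\CC^m,\qquad F(\psi)=\sum_y\big|\|\psi_y\|^2-\mu(y)\big|.
\]
Let $\psi$ be uniformly random. The expectation value in $\psi$ of a rank-$m$ projector has mean $\ell^{-n}$ and variance at most $\ell^{-2n}/m$. It follows that $\EE F\leq\eta$, where $\eta=m^{-1/2}$. The function $F$ is $2$-Lipschitz, since measurements contract the trace norm. L\'evy's lemma \cite{HLW} then gives
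\[
\PP(F>2\eta)\leq2\exp(-c\eta^2m\ell^n)=2\exp(-c\ell^n)
\]
for an absolute constant $c>0$.

Take an $\eta$-net, of size at most $(3/\eta)^{2k}$, of the unit sphere of a $k$-dimensional subspace, and rotate it by a Haar-random unitary. If $k=\lfloor c'\ell^n\rfloor$ with $c'=c'(m)>0$ small enough, the union bound shows that for large $n$ some rotation has $F\leq2\eta$ on the whole net. We obtain a subspace $\cK$ of dimension $k$ such that
\begin{equation}\label{eq:forget}
F(\psi)\leq\epsilon=4/\sqrt m\qquad\text{for all unit vectors }\psi\in\cK .
\end{equation}

\medskip\noindent\textbf{Step 2: Defining the tests}\\
For a unit vector $\varphi\in\cK$, let $P_{\varphi,y}$ project onto the span of $\varphi_y$. To test for $\varphi$, Bob reads $y$ and measures $P_{\varphi,y}$ on $\CC^m$. On the input side, this test is the operator
\[
X_\varphi=\sum_y\proj{e_y}\otimes P_{\varphi,y}.
\]
We have $0\leq X_\varphi\leq\mathbf 1$ and $\langle\varphi|X_\varphi|\varphi\rangle=1$, so $X_\varphi\varphi=\varphi$.

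Let $\psi\in\cK$ be a unit vector orthogonal to $\varphi$. The vectors $\xi^{(t)}=(\varphi+\mathrm i^t\psi)/\sqrt2$ are unit vectors of $\cK$, and polarization gives
\[
\langle\varphi_y|\psi_y\rangle=\frac12\sum_{t=0}^3\mathrm i^{-t}\big(\|\xi^{(t)}_y\|^2-\mu(y)\big).
\]
By \eqref{eq:forget}, $\sum_y|\langle\varphi_y|\psi_y\rangle|\leq2\epsilon$. Next,
\begin{equation}\label{eq:pointwise}
\|P_{\varphi,y}\psi_y\|^2\leq|\langle\varphi_y|\psi_y\rangle|+\big|\|\psi_y\|^2-\|\varphi_y\|^2\big|.
\end{equation}
To see this, write $a=\|\varphi_y\|$, $a'=\|\psi_y\|$ and $\|P_{\varphi,y}\psi_y\|=\kappa a'$ with $\kappa\in[0,1]$. Then $|\langle\varphi_y|\psi_y\rangle|=\kappa aa'$. If $a'\leq a$, we have $\kappa^2a'^2\leq\kappa aa'$. If $a'>a$, we have $\kappa^2a'^2\leq\kappa^2a^2+(a'^2-a^2)\leq\kappa aa'+(a'^2-a^2)$.

Summing \eqref{eq:pointwise} over $y$ gives $\langle\psi|X_\varphi|\psi\rangle\leq4\epsilon$. Since $X_\varphi\varphi=\varphi$, there are no cross terms between $\varphi$ and its orthogonal complement. Therefore all unit vectors $\varphi,\psi\in\cK$ satisfy
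\begin{equation}\label{eq:qid}
0\leq\langle\psi|X_\varphi|\psi\rangle-|\langle\varphi|\psi\rangle|^2\leq4\epsilon .
\end{equation}

\medskip\noindent\textbf{Step 3: Delivering one of two systems}\\
For $b\in\{1,2\}$, let rail $b$ consist of the inputs of the $b$th copy of $\cM$ and the $b$th input qubits of $\cR$, over all $n$ uses. Call the rail which the coins select more often the majority rail, with ties resolved in favor of rail $1$. Let $S$ be the set of positions at which its qubits are delivered. By the central limit theorem,
\begin{equation}\label{eq:majority}
\PP\big(|S|\geq n/2+n^{1/4}\big)\to1 .
\end{equation}

We now use the standard decoupling argument \cite{HHWY}. Let $N=2^n\geq m$, and apply a Haar-random isometry $V:\CC^m\to(\CC^2)^{\otimes n}$ to half of a maximally entangled state. For fixed $S$, put $d_B=2^{|S|}$ and $d_E=N/d_B$. Let $\nu$ be the joint state of the reference and the qubits outside $S$. Its purity equals that of the qubits in $S$, and the second moment of the Haar measure gives
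\[
\EE_V\Tr\nu^2=\frac{(N-1/m)d_E+(N/m-1)d_B}{N^2-1}\leq\frac1{d_B}+\frac1{md_E}.
\]
By the Cauchy--Schwarz inequality,
\[
\EE_V\|\nu-\pi\|_1\leq\sqrt{md_E/d_B}=\sqrt m\,2^{n/2-|S|}.
\]
By Uhlmann's theorem, some decoder $\mathcal D_S$ on the qubits in $S$ has entanglement fidelity at least $1-\|\nu-\pi\|_1$. Averaging over $S$ and using \eqref{eq:majority}, we can fix $V$, for each $n$, so that the channel
\[
\Xi_n(\cdot)=\EE_S\,\mathcal D_S\big(\Tr_{S^c}V(\cdot)V^\dagger\big)
\]
on $\CC^m$ has entanglement fidelity tending to $1$. As $m$ is fixed, $\|\Xi_n-\id\|_\diamond\to0$.

\medskip\noindent\textbf{Step 4: Encoder and decoder}\\
To encode $\psi\in\cK$, Alice prepares two copies of $(\mathbf 1\otimes V)\psi$, and places one on each rail. Bob finds the majority rail from the coins. He keeps its measurement outcomes, applies $\mathcal D_S$ to its delivered qubits, and discards everything else. He then holds $(\cM^{\otimes n}\otimes\Xi_n)(\proj\psi)$, and performs the test of Step 2.

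By \eqref{eq:qid}, this is a visible quantum ID code with error $16/\sqrt m+o(1)$ and dimension $\lfloor c'(m)\ell^n\rfloor$. Since $m$ is arbitrary, $\QIDv(\cT_\ell)\geq\log\ell$. The bound on $\CID$ follows from \eqref{eq:known}. \qed

\begin{remark}
The encoder is quadratic in $\proj\psi$, and is not a channel. This is why the code is consistent with $\QID(\cT_\ell)=0$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We showed that the identification capacity of a nontrivial erasure channel equals its entanglement-assisted capacity exactly when $p<1/2$. For an arbitrary channel followed by erasure, we found that the capacity per unerased use tends to the Holevo information as $p\to1$. We also constructed antidegradable channels whose identification capacity exceeds the classical capacity by an unbounded factor, so the formula $\CID=\max\{C,\QID\}$ fails in general. We have not determined $\CID(\cE_p)$ at any fixed $p\in[1/2,1)$. It may equal $(1-p)\log d$ there, but by Theorem \ref{thm:separation} a proof would have to use more than antidegradability.

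\appendix

\section{Proofs of Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:half}}

Let $j$ be uniform in $S$, and put $T=S\setminus j$. The operator $\sqrt{\pi_j\otimes\rho_T}$ is a unit vector in the range of $P_j^\pi$. Monotonicity of the Petz--R\'enyi divergence in its order gives $(\Tr\sqrt\rho\sqrt\sigma)^2\geq2^{-D(\rho\|\sigma)}$ \cite{Tomamichel}. Hence
\[
\|P_j^\pi\sqrt{\rho_S}\|_2^2\geq2^{-D(\rho_S\|\pi_j\otimes\rho_T)}=\frac1d\,2^{H(A_j|A_T)}.
\]
Since $s\leq n/2$, we can draw a uniformly random set $T'$ of size $s-1$ disjoint from $S$. Weak monotonicity states that $H(A_j|A_T)+H(A_j|A_{T'})\geq0$. The pairs $(j,T)$ and $(j,T')$ have the same distribution, so $\EE H(A_j|A_T)\geq0$. By Jensen's inequality, $\EE\|P_j^\pi\sqrt{\rho_S}\|_2^2\geq1/d$. The lemma follows because
\[
\EE\,\langle\sqrt{\rho_S},W^\pi\sqrt{\rho_S}\rangle=s\big(1-\EE\|P_j^\pi\sqrt{\rho_S}\|_2^2\big).
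\]

\subsection{Proof of Lemma \ref{lem:small}}

Fix a finite informationally complete POVM $\{E_y\}$ on $A$. There are operators $F_y$ with $Z=\sum_y\Tr(E_yZ)F_y$ for all $Z\in\cB(A)$. Let $b_d=\max_y\|F_y\|_1$, and write $Y_j$ for the outcome of this POVM on $A_j$.

Given $S$, draw $t$ uniformly from $\{0,\dots,n-s\}$, and a uniformly random set $U$ of size $t$ disjoint from $S$. Measure the systems in $U$. Let $x=(U,y_U)$, let $P_S$ be its distribution, and let $\sigma_S^x$ be the conditional state of $A_S$. This ensemble averages to $\rho_S$.

We first bound the remaining correlations. Draw a uniform set $T$ of size $s-1$, and a uniform ordering $j_0,\dots,j_{n-s}$ of the other positions. The chain rule gives
\[
\sum_{t=0}^{n-s}I(Y_{j_t};A_T|Y_{j_0}\cdots Y_{j_{t-1}})=I(Y_{T^c};A_T)\leq s\log d .
\]
Let $j$ be uniform in $S$. For each $t$, the triple $(T,j_t,\{j_0,\dots,j_{t-1}\})$ is distributed as $(S\setminus j,j,U)$ given $|U|=t$. Therefore, averaging over $S$, $j$ and $x$,
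\begin{equation}\label{eq:pin}
\EE\,I(Y_j;A_{S\setminus j})_{\sigma_S^x}\leq\frac{s\log d}{n-s+1}\leq\frac{2s\log d}n .
\end{equation}

Now fix $S$, $j$ and $x$. Write $\sigma=\sigma_S^x$, $\omega=\omega_S^x$ and $\Delta=\sigma-\sigma_j\otimes\sigma_{S\setminus j}$. The operator $\sqrt{\sigma_j\otimes\sigma_{S\setminus j}}$ is in the range of $P_j^\omega$. The Powers--St\o rmer inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\leq\|\rho-\rho'\|_1$ \cite{PS} thus gives
\[
\|(\mathbf 1-P_j^\omega)\sqrt\sigma\|_2^2\leq\big\|\sqrt\sigma-\sqrt{\sigma_j\otimes\sigma_{S\setminus j}}\big\|_2^2\leq\|\Delta\|_1 .
\]
Since $\Delta=\sum_yF_y\otimes\Tr_j(E_y\Delta)$, the triangle inequality and Pinsker's inequality yield
\[
\|\Delta\|_1\leq b_d\sum_y\|\Tr_j(E_y\Delta)\|_1\leq b_d\sqrt{2\ln2\;I(Y_j;A_{S\setminus j})_\sigma}.
\]
Average these bounds, and use Jensen's inequality and \eqref{eq:pin}. Multiplying by $s$ proves the lemma with $c_d=2b_d\sqrt{\ln d}$.

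\subsection{Proof of Lemma \ref{lem:pattern}}

Let $\Lambda_{i,S}$ be the diagonal block of $\Lambda_i$ for the pattern $S$. Let $X_{i,S}=(\cN^{\otimes S})^\dagger(\Lambda_{i,S})\otimes\mathbf 1$, acting on $A^{\otimes n}$. Then $0\leq X_{i,S}\leq\mathbf 1$, and the code satisfies
\[
\Tr\big[(\rho_i-\rho_{i'})\,\EE X_{i,S}\big]\geq1-2\lambda\qquad(i'\neq i).
\]
We use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp}, which refines the operator Chernoff bound of \cite{AW}. It implies that the average of $L$ independent, centered, Hermitian $N\times N$ matrices of norm at most $1$ has norm exceeding $\lambda$ with probability at most $2Ne^{-L\lambda^2/8}$.

Draw $S_1,\dots,S_L$ independently from the pattern distribution. Apply this inequality to the centered versions of $X_{i,S_k}\oplus f_i(S_k)$, for which $N=d^n+1$. For each $i$, with probability at least $1/2$, we have both \eqref{eq:emp} and
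\[
\Big\|\frac1L\sum_kX_{i,S_k}-\EE X_{i,S}\Big\|_\infty\leq\lambda .
\]
Hence some choice of patterns achieves this for a set $\mathcal I$ of at least $M/2$ messages. For $i\in\mathcal I$ and $i'\neq i$, we get $\frac1L\sum_k\Tr[(\rho_i-\rho_{i'})X_{i,S_k}]\geq1-4\lambda$. Each term is at most the corresponding trace distance in \eqref{eq:sep}, which proves the lemma.

\subsection{Proof of Lemma \ref{lem:cover}}

Since $2\beta+1/\alpha=1$ and $\|\tau^\beta\|_{1/\beta}=1$, H\"older's inequality gives $\|Y\|_1\leq\|Y\|_{\alpha,\tau}$ for every operator $Y$. Put $Y_k=\tau^{-\beta}Z_k\tau^{-\beta}$, and let $\varepsilon_k$ be independent uniform signs. By symmetrization, the expectation in the lemma is at most $\frac2K\EE\|\sum_k\varepsilon_kY_k\|_\alpha$. For $1\leq\alpha\leq2$, the Clarkson--McCarthy inequality \cite{McCarthy} states that
\[
\tfrac12\big(\|Y+Y'\|_\alpha^\alpha+\|Y-Y'\|_\alpha^\alpha\big)\leq\|Y\|_\alpha^\alpha+\|Y'\|_\alpha^\alpha .
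\]
Applying it to one sign at a time gives $\EE\|\sum_k\varepsilon_kY_k\|_\alpha^\alpha\leq K\gamma^\alpha$. Jensen's inequality completes the proof.

\end{document}
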